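# Quantaloids of closed cribles: ordered sites and a converse to Walters' theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heymans and Stubbe characterised the quantaloids of closed cribles of Grothendieck sites by four axioms. We remove their assumption that left adjoints are discretely ordered, and characterise by two axioms the quantaloids of closed cribles of all poset-enriched sites. We then show that an arbitrary small quantaloid satisfies these axioms as soon as its category of Cauchy complete enriched categories is equivalent, merely as an ordinary category, to a category of sheaves of posets. We also axiomatise the closure of the Heymans–Stubbe class under Morita equivalence.

## 1. Introduction

A *quantaloid* is a category whose hom-sets are complete lattices and whose composition preserves joins in each variable. A *map* is an arrow $f$ with a right adjoint $f^*$. A family of maps $s_i$ into $X$ *covers* $X$ if $\bigvee s_is_i^*=1_X$. An *ordered category* is a category enriched in posets. The maps of a quantaloid $\mathcal Q$ form an ordered category $\mathrm{Map}(\mathcal Q)$.

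For small $\mathcal Q$, let $\mathrm{Dist}(\mathcal Q)$ be the quantaloid of small $\mathcal Q$-categories and distributors, and put
$$\mathcal K(\mathcal Q)=\mathrm{Map}(\mathrm{Dist}(\mathcal Q)).$$
This is equivalent to the ordered category of skeletal Cauchy complete $\mathcal Q$-categories and functors [Stu; HS2, §2]. Two small quantaloids are *Morita equivalent* if their quantaloids of distributors are equivalent.

### Known results

Walters [W] attached to each small site a quantaloid $\mathcal R(\mathcal C,J)$ of closed cribles. He identified sheaves with symmetric Cauchy complete $\mathcal R(\mathcal C,J)$-categories. Heymans [He] identified all Cauchy complete $\mathcal R(\mathcal C,J)$-categories with the internal posets of the sheaf topos.

Heymans and Stubbe [HS1] proved that a small quantaloid is equivalent to some $\mathcal R(\mathcal C,J)$ if and only if it is:

- *locally localic*: its hom-lattices are frames;
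- *map-discrete*: $f\le g$ implies $f=g$ for maps;
- *weakly modular*: $fg^*\wedge mn^*\le f(g^*n\wedge f^*m)n^*$ for maps;
- *weakly tabular*: it satisfies (T) below.

In [HS2] they proved that the quantaloid of sheaves and relations on an involutive quantaloid $\mathcal Q$ is the quantaloid of relations of a topos exactly when $\mathcal Q$ is modular, locally localic and weakly semi-simple. Shulman [Sh] identified $\kappa$-ary sites with certain framed allegories. These characterisations all concern the whole calculus of relations, and in all of them maps are discretely ordered.

Caramello and Pivet [CP] give conditions under which complete enriched categories form a left exact reflection of presheaves. Hu and Shen [HuS] prove a converse for a special class: for a commutative divisible quantale $Q$, the $Q$-sets form a topos only if $Q$ is a frame.

### New results

Consider the following conditions on a small quantaloid.

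**(T)** Every arrow is a join of arrows $ab^*$ with $a,b$ maps.

**(I)** Let $a_i,b_i:U_i\to X$ be maps with $1_X\le\bigvee_i a_ib_i^*$. Then $X$ is covered by the maps $s$ such that $b_it\le s\le a_it$ for some $i$ and some map $t$.

**(E)** Every object $X$ is covered by *collapsing* maps. A map $s:Y\to X$ is collapsing if $su=sv$ for all maps $u\le v$ into $Y$.

An *ordered site* $(\mathcal C,J)$ is a small ordered category with a Grothendieck topology on its underlying category. Its quantaloid $\mathcal R(\mathcal C,J)$ and its ordered category $\mathrm{Sh}_\le(\mathcal C,J)$ of sheaves of posets are defined in §4. *Ordinary* sites are those with discrete hom-posets. Exact ordered categories and ordered pretoposes are recalled in §5.

**Theorem A.** *For any small quantaloid $\mathcal Q$, the following are equivalent.*

1. *$\mathcal Q$ satisfies (T) and (I).*
2. *The sieves that cover form a topology $J$ on $\mathrm{Map}(\mathcal Q)$, and $\mathcal Q\cong\mathcal R(\mathrm{Map}(\mathcal Q),J)$.*
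3. *$\mathcal Q\simeq\mathcal R(\mathcal C,J)$ for some ordered site.*
4. *$\mathcal K(\mathcal Q)\simeq\mathrm{Sh}_\le(\mathcal C,J)$ as ordered categories, for some ordered site.*
5. *$\mathcal K(\mathcal Q)\simeq\mathrm{Sh}_\le(\mathcal C,J)$ as ordinary categories, for some ordered site.*
6. *$\mathcal K(\mathcal Q)$ is exact and its small coproducts are stable under pullback.*

Write $\mathrm{Pos}(\mathcal E)$ for the ordered category of internal posets in $\mathcal E$.

**Theorem B.** *For any small quantaloid $\mathcal Q$, the following are equivalent.*

1. *$\mathcal Q$ satisfies (T), (I) and (E).*
2. *$\mathcal Q$ is Morita equivalent to $\mathcal R(\mathcal C,J)$ for some ordinary site.*
3. *$\mathcal K(\mathcal Q)\simeq\mathrm{Pos}(\mathcal E)$ as ordered categories, for some Grothendieck topos $\mathcal E$.*
4. *$\mathcal K(\mathcal Q)\simeq\mathrm{Pos}(\mathcal E)$ as ordinary categories, for some pretopos $\mathcal E$.*

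**Corollary C.** *For a small map-discrete quantaloid $\mathcal Q$, the following are equivalent.*

1. *$\mathcal Q\simeq\mathcal R(\mathcal C,J)$ for some ordinary site.*
2. *$\mathcal Q$ satisfies (T) and, for all maps $a_i,b_i:U_i\to X$,*
$$1_X\le\bigvee a_ib_i^*\quad\Longrightarrow\quad 1_X\le\bigvee(a_i\wedge b_i)b_i^*.\tag{U}$$
3. *$\mathcal K(\mathcal Q)$ is an ordered pretopos.*

Weak modularity with $f=g=1$ gives $1\wedge ab^*\le(a\wedge b)b^*$, and distributivity then gives (U). So the characterisation in [HS1] is recovered from special instances of two of its axioms.

The equivalence of A(1)–A(3) extends [HS1] to a class that is strictly larger, even up to Morita equivalence (§8). The main new point is that each of A(4)–A(6) forces $\mathcal Q$ itself to come from an ordered site. No hypothesis is made on $\mathcal Q$, and the equivalences need not be compatible with relations. To my knowledge, no such converse was known for general quantaloids.

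## 2. Distributors

Fix a small quantaloid $\mathcal Q$, and write $\mathcal D=\mathrm{Dist}(\mathcal Q)$ and $\mathcal K=\mathcal K(\mathcal Q)$. All families are small. Limits and coproducts in ordered categories are meant in the enriched sense.

For maps $f,g,x,y$ and any arrow $q$, adjointness gives
$$xy^*\le q\iff x\le qy\iff 1\le x^*qy,\qquad\quad fx\le gy\iff xy^*\le f^*g.$$
We use these rules without comment. Covers compose. If $(c_i)$ covers $A$, then $q=\bigvee qc_ic_i^*$ for each arrow $q$ out of $A$, so inequalities between such arrows can be tested on a cover.

We regard $\mathcal Q$ as a full subquantaloid of $\mathcal D$. An *element* of $A\in\mathcal D$ is a map $X\to A$ with $X\in\mathcal Q$. The elements cover $A$, since they include the representable distributors.

A morphism $m$ of an ordered category is an *embedding* if $mx\le my$ implies $x\le y$. A map $m$ is *full* if $m^*m=1$. Full maps are embeddings.

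The next lemma collects standard facts. Part (a) is the collage construction; see [Str1].

**Lemma 1.**

(a) *(Gluing.) Let $\varphi_{ij}:A_j\to A_i$ in $\mathcal D$ satisfy $1\le\varphi_{ii}$ and $\varphi_{ij}\varphi_{jk}\le\varphi_{ik}$. There is a cover $(c_i:A_i\to C)$ with $c_i^*c_j=\varphi_{ij}$.*

(b) *(Descent.) Let $(c_i:A_i\to C)$ be a cover, and let $f_i:A_i\to B$ be maps with $c_i^*c_j\le f_i^*f_j$. There is a unique map $f$ with $fc_i=f_i$.*

(c) *(Full images.) Any family of maps $s_i:A_i\to B$ factors as $s_i=mc_i$, with $(c_i)$ a cover and $m$ full. Then $mm^*=\bigvee s_is_i^*$. A map $f$ factors through a full map $m$ if and only if $ff^*\le mm^*$.*

(d) *$\mathcal K$ has small coproducts. They are the covers $(\iota_i)$ with $\iota_i^*\iota_i=1$ and $\iota_i^*\iota_j=0$ for $i\ne j$. If maps $x,y$ with domain $Z$ satisfy $xy^*=0$, then $Z$ is initial.*

(e) *$\mathcal K$ has finite products and inserters, hence all finite weighted limits.*

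(f) *Let $\mathcal Q'\subseteq\mathcal D$ be a small full subquantaloid such that every object of $\mathcal D$ is covered by maps from objects of $\mathcal Q'$. Then $\mathrm{Dist}(\mathcal Q')\simeq\mathcal D$.*

*Proof.* (a) Take the disjoint union of the object sets, with $C(a,a')=\varphi_{ij}(a,a')$ for $a\in A_i$ and $a'\in A_j$. Let $c_i$ be the map represented by the inclusion functor.

(b) Put $f=\bigvee f_ic_i^*$ and $g=\bigvee c_if_i^*$. Then
$$gf\ge\bigvee c_ic_i^*=1,\qquad fg\le\bigvee f_if_i^*f_jf_j^*\le1,$$
so $f$ is a map. Also $f_j\le fc_j\le\bigvee_if_if_i^*f_j\le f_j$. Uniqueness holds because the $c_i$ cover.

(c) Glue along $s_i^*s_j$ and obtain $m$ by descent. Since $c_i^*m^*mc_j=c_i^*c_j$, we have $m^*m=1$. Also $mm^*=\bigvee mc_ic_i^*m^*=\bigvee s_is_i^*$. If $ff^*\le mm^*$, then $m^*f\dashv f^*m$ and $mm^*f=f$. The converse is immediate.

(d) Covers of this form exist by (a) and are coproducts by (b). If $xy^*=0$, then $1_Z\le x^*xy^*y=0$, so the empty family covers $Z$.

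(e) Given finitely many objects $A_k$, take a copy of $X$ for each $X\in\mathcal Q$ and each tuple of elements $x=(x_k:X\to A_k)$. Glue these along $\varphi_{xy}=\bigwedge_kx_k^*y_k$. Descent gives maps $\pi_k$ with $\pi_kc_x=x_k$.

The operation $c_x^*(-)c_y$ preserves meets, so $\bigwedge_k\pi_k^*\pi_k=1$. Hence $\pi_kh\le\pi_kh'$ for all $k$ implies $h\le h'$. Given maps $f_k:Z\to A_k$, descent along the elements $z$ of $Z$ gives $h$ with $hz=c_{(f_kz)_k}$. Then $\pi_kh=f_k$.

The inserter of $f,g:A\to B$ is the universal map $m$ with $fm\le gm$. By (c), it is the full image of the family of elements $s$ with $fs\le gs$.

(f) Send a $\mathcal Q'$-category to its gluing in $\mathcal D$, and a distributor $\Phi$ to $\bigvee c_b\Phi(b,a)c_a^*$. On hom-lattices this has the inverse $q\mapsto(c_b^*qc_a)$, which preserves composition and identities. Essential surjectivity follows from (c), since the full image of a cover is invertible. ∎

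## 3. Interpolation

**Lemma 2.** *Suppose $\mathcal Q$ satisfies (T) and (I).*

(a) *Every arrow of $\mathcal D$ is a join of arrows $ab^*$ with $a,b$ elements.*

(b) *Let $x,y$ be maps with domain $Z$, and suppose $xy^*\le\bigvee p_iq_i$ in $\mathcal D$. Then $Z$ is covered by the elements $s$ for which there are an index $i$ and an element $t$ with*
$$xs\le p_it,\qquad t\le q_iys.$$

(c) *If $(e_i)$ covers $B$ and $f:A\to B$ is a map, then $A$ is covered by the elements $s$ such that $fs$ factors through some $e_i$.*

When $p_i=a_i$ and $q_i=b_i^*$ for maps $a_i,b_i$, the conclusion of (b) reads $xs\le a_it$ and $b_it\le ys$.

*Proof.* (a) We have $q=\bigvee y(y^*qx)x^*$, where $x,y$ range over elements. Apply (T) to each $y^*qx$.

(b) Fix an element $z:V\to Z$. Put $p_i'=(xz)^*p_i$ and $q_i'=q_iyz$, so that $1_V\le\bigvee p_i'q_i'$. By (a), write $p_i'$ as a join of terms $ab^*$ and $q_i'$ as a join of terms $cd^*$. Write each $b^*c$ as a join of terms $uv^*$; then $bu\le cv$. We obtain
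$$1_V\le\bigvee(au)(dv)^*,$$
where $au$ and $dv$ are maps of $\mathcal Q$.

By (I), $V$ is covered by maps $s'$ with $dvw\le s'\le auw$ for some such term and some map $w$. Put $t=buw$. Since $a\le p_i'b$ and $c\le q_i'd$, we get
$$s'\le p_i't,\qquad t\le cvw\le q_i's'.$$
The elements $s=zs'$ have the required property. As $z$ and $s'$ vary, they cover $Z$.

(c) Apply (b) to $ff^*\le\bigvee e_ie_i^*$. It gives $fs\le e_it\le fs$. ∎

## 4. Ordered sites

Let $(\mathcal C,J)$ be an ordered site. A *crible* from $X$ to $Y$ is a set $R$ of pairs $(f:U\to Y,\ g:U\to X)$ such that:

- $(f,g)\in R$ implies $(fh,gh)\in R$;
- $(f,g)\in R$, $f'\le f$ and $g\le g'$ imply $(f',g')\in R$.

Cribles form a quantaloid. Joins are unions, identities are $\{(f,g):f\le g\}$, and
$$S\circ R=\{(f,g):\exists t,\ (f,t)\in S,\ (t,g)\in R\}.$$

The *closure* $\overline R$ consists of the pairs that lie *locally* in $R$. These are the pairs $(f,g)$ for which the sieve $\{h:(fh,gh)\in R\}$ belongs to $J$. The topology axioms make this a closure operator on cribles. Intersecting two $J$-sieves shows that $\overline S\circ\overline R\subseteq\overline{S\circ R}$. So the closed cribles form a quantaloid $\mathcal R(\mathcal C,J)$, whose joins, identities and composites are the closures of those above. For an ordinary site this is Walters' quantaloid.

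**Proposition 3.** *$\mathcal R(\mathcal C,J)$ satisfies (T) and (I).*

*Proof.* For $c$ in $\mathcal C$, put
$$\hat c=\overline{\{(f,g):f\le cg\}},\qquad \hat c^*=\overline{\{(g,f):cg\le f\}}.$$
For closed $R$, the definitions give
$$(f,g)\in R\hat c\iff(f,cg)\in R,\qquad (f,g)\in\hat c^*R\iff(cf,g)\in R.$$
Moreover, a closed endocrible contains the identity crible exactly when it contains $(1,1)$. It follows that $\hat c\dashv\hat c^*$, that $c\mapsto\hat c$ is an order-preserving functor, and that
$$(f,g)\in R\iff1\le\hat f^*R\hat g\iff\hat f\hat g^*\le R.\tag{4.1}$$
Hence $R=\bigvee_{(f,g)\in R}\hat f\hat g^*$, which proves (T).

If $S\in J(X)$, then $\bigvee_{s\in S}\hat s\hat s^*$ contains every $(s,s)$ with $s\in S$, and hence contains $(1,1)$. So $(\hat s)_{s\in S}$ covers $X$.

Now suppose $1_X\le\bigvee a_ib_i^*$. There is $S\in J(X)$ such that each $s\in S$ admits $i,t$ with $(s,t)\in a_i$ and $(t,s)\in b_i^*$. By (4.1), $b_i\hat t\le\hat s\le a_i\hat t$. This proves (I). ∎

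**Proposition 4.** *A(1) implies A(2).*

*Proof.* Let $J$ consist of the sieves in $\mathrm{Map}(\mathcal Q)$ that cover. Maximal sieves cover, covers compose, and Lemma 2(c) gives stability. So $J$ is a topology.

As in [HS1], put
$$N(q)=\{(f,g):fg^*\le q\},\qquad F(R)=\bigvee_{(a,b)\in R}ab^*.$$
The crible $N(q)$ is closed, because $fg^*=\bigvee(fs)(gs)^*$ when the maps $s$ cover. By (T), $FN(q)=q$.

Let $R$ be closed and let $(f,g)\in NF(R)$. Lemma 2(b) gives a cover by maps $s$ with $fs\le at$ and $bt\le gs$, where $(a,b)\in R$. Thus $(f,g)$ lies locally in $R$, hence in $R$. So $NF(R)=R$, and $N$ is an isomorphism on hom-lattices.

Clearly $N(1)=\{(f,g):f\le g\}$ and $N(p)\circ N(q)\subseteq N(pq)$. By Lemma 2(b), each pair in $N(pq)$ lies locally in $N(p)\circ N(q)$. So $N$ preserves identities and composition. ∎

A *sheaf of posets* is a functor $P:\mathcal C^{\mathrm{op}}\to\mathrm{Pos}$ that preserves the order on morphisms and satisfies the following condition. For each $S\in J(X)$, restriction is an order isomorphism from $P(X)$ to the poset of families $(x_s)_{s\in S}$ with
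$$x_{sh}=x_s\cdot h,\qquad s\le s'\Rightarrow x_s\le x_{s'}.$$
We call these *matching families*. This is the posetal case of Street's sheaf condition [Str2]. Sheaves and natural transformations, ordered pointwise, form $\mathrm{Sh}_\le(\mathcal C,J)$. For an ordinary site this is $\mathrm{Pos}(\mathrm{Sh}(\mathcal C,J))$.

The next result extends the theorems of Walters and Heymans to ordered sites.

**Proposition 5.** *$\mathcal K(\mathcal R(\mathcal C,J))\simeq\mathrm{Sh}_\le(\mathcal C,J)$ as ordered categories.*

*Proof.* Put $\Gamma A(X)=\mathcal K(X,A)$, with $x\cdot c=x\hat c$. By (4.1), elements $x,y$ of $A$ satisfy
$$x^*y=\{(u,v):x\hat u\le y\hat v\}.\tag{4.2}$$

*$\Gamma A$ is a sheaf.* Let $(x_s)$ be a matching family on $S\in J(X)$. If $(u,v)\in\hat s^*\hat s'$, then locally $su\le s'v$, so locally $x_s\hat u\le x_{s'}\hat v$. Therefore $\hat s^*\hat s'\le x_s^*x_{s'}$, and descent gives an amalgamation. Restriction reflects the order because the $\hat s$ cover.

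*$\Gamma$ is an isomorphism on hom-posets.* It reflects the order because elements cover. For $\alpha:\Gamma A\to\Gamma B$, (4.2) gives $x^*y\le(\alpha x)^*(\alpha y)$. By descent, $\alpha$ comes from a map $A\to B$.

*$\Gamma$ is essentially surjective.* Given a sheaf $P$, take a copy of $X$ for each $x\in P(X)$. Glue these along the closed cribles
$$\varphi_{xy}=\{(u,v):x\cdot u\le y\cdot v\}$$
to get a cover $(c_x)$ of an object $A$. By (4.2), $c_x\hat u\le c_y\hat v$ if and only if $x\cdot u\le y\cdot v$. So $x\mapsto c_x$ is a natural order embedding $P\to\Gamma A$.

Let $f:X\to A$ be an element. Then $1_X\le\bigvee_x(f^*c_x)(c_x^*f)$. By (4.2), there is $S\in J(X)$ such that each $s\in S$ has $f\hat s=c_x\hat t=c_{x\cdot t}$ for some $x,t$. Write $f\hat s=c_{x_s}$. The $x_s$ form a matching family. Its amalgamation $y$ satisfies $c_y\hat s=f\hat s$ for all $s\in S$, so $c_y=f$. ∎

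## 5. Exactness

We recall the definitions from [KV, AS, MR]. Consider an ordered category with finite weighted limits.

A *surjection* is a morphism left orthogonal to all embeddings. Equivalently, it factors through no non-invertible embedding. A *congruence* on $A$ is an embedding into $A\times A$ whose induced relation on each hom-poset $\hom(Z,A)$ is transitive and contains $\le$. The category is *exact* if:

- every morphism is a surjection followed by an embedding;
- surjections are stable under pullback;
- every congruence is the *kernel* $\{(v,w):hv\le hw\}$ of some morphism $h$.

It is an *ordered pretopos* if it also has finite coproducts that are stable under pullback and *disjoint*. Disjointness means that the injections are embeddings, and that $\iota_ix\le\iota_jy$ with $i\ne j$ forces the domain of $x,y$ to be initial.

By Lemma 1, $\mathcal K$ always has finite weighted limits and disjoint coproducts. Every surjection in $\mathcal K$ is a cover, since its full image must be invertible.

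**Proposition 6.** *A(1) implies A(6).*

*Proof.* Let $m$ be an embedding. If $xy^*\le m^*m$, then $mx\le my$, so $xy^*\le1$. By Lemma 2(a), $m$ is full. If a cover factors through $m$, then also $mm^*=1$, so $m$ is invertible. Thus the surjections are exactly the maps that cover. Factorisations exist by Lemma 1(c), and surjections are stable by Lemma 2(c).

Let $(m_i)$ be the pullback of a coproduct $(\iota_i)$ along $f$, with $fm_i=\iota_if_i$. The $m_i$ cover by Lemma 2(c). They are embeddings, hence full. For $i\ne j$,
$$m_i^*m_j\le(fm_i)^*fm_j=f_i^*\iota_i^*\iota_jf_j=0.$$
So the $m_i$ form a coproduct.

Let $\langle a,b\rangle:R\to A\times A$ be a congruence. Write $xRy$ if $\langle x,y\rangle$ factors through it. We claim that
$$xRy\iff xy^*\le ab^*.$$
The forward implication is clear. Conversely, Lemma 2(b) gives a cover by elements $s$ with $xs\le at$ and $bt\le ys$, so that $(xs)R(ys)$. Since $\langle a,b\rangle$ is full, Lemma 1(c) gives $xRy$.

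Put $\varphi=ab^*$. By the claim, $1\le\varphi$. By Lemma 2(a), $\varphi\varphi$ is a join of terms $(au)(bv)^*$ with $bu\le av$. For each such term transitivity gives $(au)R(bv)$. Hence $\varphi\varphi\le\varphi$. Gluing the single object $A$ along $\varphi$ gives $c$ with $c^*c=\varphi$. By the claim, $R$ is the kernel of $c$. ∎

For the converse we use the internal logic of an ordered pretopos [MR]. Subobjects, meaning embeddings, have finite intersections, finite unions and images, all stable under pullback. So formulas built from $\le,\wedge,\vee,\exists$ define subobjects, and coherent reasoning is valid. A morphism $x$ satisfies $\exists u\,\theta(x,u)$ exactly when $\theta(xe,t)$ holds for some surjection $e$ and some morphism $t$.

**Lemma 7.** *The following hold in any ordered pretopos.*

(a) *Given $a:U\to A$ and $b:U\to B$, there are $f:A\to C$ and $g:B\to C$ with*
$$fx\le gy\iff\exists u\,(x\le au\wedge bu\le y).$$

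(b) *Every epimorphism is a surjection.*

(c) *If $e$ is a surjection and $ex\le ey$ implies $fx\le fy$, then $f$ factors through $e$.*

*Proof.* (a) On $A+B$, with injections $\iota,\kappa$, consider the relation
$$v\le w\ \vee\ \exists u\,(v\le\iota au\wedge\kappa bu\le w).$$
It is transitive because $\kappa bu\le\iota au'$ is false. So it is the kernel of some $h$. Take $f=h\iota$ and $g=h\kappa$, and use disjointness.

(b) We adapt the usual proof that pretoposes are balanced. Let $e:U\to A$ be an epimorphism. On $A+A$ consider
$$v\le w\ \vee\ \exists u\,(v\le\iota eu\wedge\kappa eu\le w)\ \vee\ \exists u\,(v\le\kappa eu\wedge\iota eu\le w).$$
This is transitive, since crossing to the other summand and back yields an inequality in the original summand. So it is the kernel of some $h$. We have $h\iota e=h\kappa e$, hence $h\iota=h\kappa$. Thus every $x$ satisfies $\exists u\,(x\le eu\le x)$.

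(c) This is the fact that a surjection is the coinserter of its kernel [AS, §2]. ∎

An object $Z$ is *discrete* if $f\le g$ implies $f=g$ for all morphisms into $Z$.

**Proposition 8.** *Suppose $\mathcal K$ is an ordered pretopos. Then $\mathcal Q$ satisfies (T). It also satisfies (I) if either of the following holds:*

- *(α) small coproducts in $\mathcal K$ are stable under pullback;*
- *(β) every object of $\mathcal K$ is covered by maps with discrete domains.*

*Proof.* **Step 1.** For maps $x,y,a,b$, we show that
$$xy^*\le ab^*\ \Longrightarrow\ xe\le at\text{ and }bt\le ye\text{ for some surjection }e\text{ and map }t.\tag{5.1}$$
Take $f,g$ as in Lemma 7(a). Then $fa\le gb$, so $xy^*\le ab^*\le f^*g$. Hence $fx\le gy$, which gives the conclusion.

**Step 2: embeddings are full.** Let $m$ be an embedding and $n$ its full image, so that $nn^*=mm^*$. By (5.1), $ne=mt$ for some surjection $e$. By orthogonality, $n$ factors through $m$. Since $m$ also factors through $n$, they are isomorphic subobjects, and $m$ is full. As in Proposition 6, it follows that every map that covers is a surjection.

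**Step 3: (T).** Let $q:A_2\to A_1$ be any arrow of $\mathcal D$. Let $q'$ be the join of all $xy^*\le q$ with $x,y$ elements. For arbitrary maps $x,y$ we have $xy^*=\bigvee_z(xz)(yz)^*$, with $z$ ranging over elements. Hence
$$xy^*\le q\iff xy^*\le q'.\tag{5.2}$$
Glue $A_1,A_2$ along each of the matrices
$$\begin{pmatrix}1&q\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&q'\\0&1\end{pmatrix}.$$
This gives covers $(c_1,c_2)$ of $C$ and $(c_1',c_2')$ of $C'$. Descent gives $k:C'\to C$ with $kc_i'=c_i$. By (5.2), for all $i,j$ and all maps $x,y$,
$$kc_i'x\le kc_j'y\iff c_i'x\le c_j'y.$$

By Step 2, $[c_1',c_2']:A_1+A_2\to C'$ is a surjection. So in the internal logic every member of $C'$ has the form $c_1'x$ or $c_2'x$. It follows that $k$ is an embedding. By Step 2 again, $k^*k=1$. Therefore
$$q=c_1^*c_2=(c_1')^*k^*kc_2'=(c_1')^*c_2'=q'.$$
This proves (T). By taking the coproduct of the domains of the pairs $(x,y)$, we also see that every arrow of $\mathcal D$ equals $cd^*$ for a single pair of maps $c,d$.

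**Step 4: (I).** Suppose $1_X\le\bigvee a_ib_i^*$. Let $U=\coprod U_i$, with injections $\iota_i$ and induced maps $a,b:U\to X$. Then $ab^*=\bigvee a_ib_i^*$. By (5.1), there are a surjection $e:Z\to X$ and a map $t:Z\to U$ with $bt\le e\le at$.

It suffices to cover $Z$ by maps $z$ such that $tz=\iota_it'$ for some $i$ and $t'$. Indeed, after refining the cover we may take the $z$ to be elements. The maps $ez$ then cover $X$ and satisfy $b_it'\le ez\le a_it'$.

Let $m_i$ be the pullback of $\iota_i$ along $t$. Under (α), the $m_i$ cover $Z$ and we are done.

Under (β), it suffices to show that the $m_i$ cover $Z$ for an arbitrary map $t:Z\to U$ with $Z$ discrete. Write $U=U_i+\coprod_{j\ne i}U_j$, and let $m_i'$ be the pullback of the second injection. By stability of binary coproducts, $m_i$ and $m_i'$ cover $Z$. Since $(tm_i')^*\iota_i=0$, we get $t^*\iota_i=m_im_i^*t^*\iota_i$.

Let $m$ be the full image of the family $(m_i)$. Then
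$$t^*=\bigvee t^*\iota_i\iota_i^*\le mm^*t^*.$$
By Step 3, write $m^*t^*t=cd^*$. Then $1_Z\le t^*t\le(mc)d^*$. By (5.1), $e'\le mcw$ for some surjection $e'$ onto $Z$ and some map $w$. Since $Z$ is discrete, $e'=mcw$. Hence $1_Z=mm^*=\bigvee m_im_i^*$. ∎

## 6. Forgetting the order

Write $\mathcal P^{\mathrm{co}}$ for an ordered category $\mathcal P$ with its hom-orders reversed. The axioms of an ordered pretopos are invariant under this operation. In a product of nonempty ordered categories they can be checked factor by factor.

**Proposition 9.** *Suppose $\mathcal K$ is equivalent, as an ordinary category, to an ordered pretopos $\mathcal P$. Then there are equivalences of ordered categories*
$$\mathcal P\simeq\mathcal P_1\times\mathcal P_2,\qquad\mathcal K\simeq\mathcal P_1\times\mathcal P_2^{\mathrm{co}}.$$
*In particular, $\mathcal K$ is an ordered pretopos.*

*Proof.* Transport the order of $\mathcal K$ to the hom-sets of $\mathcal P$ and denote it by $\sqsubseteq$. The symbol $\le$ and the internal logic refer to the given order of $\mathcal P$. Both orders admit enriched finite products, so ordinary finite products are enriched products for both.

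**Step 1: splitting $\mathcal P$.** In $\mathcal K$, glue two copies of the terminal object $\mathsf{pt}$ along $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. This gives jointly epic morphisms $i,j:\mathsf{pt}\to C$ with $i\sqsubseteq j$. By Lemma 1(d), $iz=jz$ only if the domain of $z$ is initial. By Lemma 7(b), $[i,j]:\mathsf{pt}+\mathsf{pt}\to C$ is a surjection in $\mathcal P$.

Let $p$ and $n$ be the subobjects of $\mathsf{pt}$ defined by $i\le j$ and $j\le i$ respectively. Then $p\wedge n$ is false.

Let $h$ be a morphism whose kernel is the congruence $(v\le w)\vee p\vee n$ on $C$. Internally, each of $p$ and $n$ implies $hi=hj$. So Lemma 7(c), applied to $[i,j]$ and $[hj,hi]$, gives $h'$ with $h'i=hj$ and $h'j=hi$. Now
$$hi\sqsubseteq hj=h'i\sqsubseteq h'j=hi.$$
Thus $hi=hj$. By the choice of $h$, this means that $p\vee n$ is true.

Consequently $\mathsf{pt}=p+n$. Since coproducts are disjoint and stable, $A\mapsto(A\times p,A\times n)$ is an equivalence $\mathcal P\simeq\mathcal P/p\times\mathcal P/n$. Reverse the order in the second factor. We may now assume that $i\le j$ is true and $j\le i$ is false. It remains to prove that $\le$ and $\sqsubseteq$ coincide.

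**Step 2: $x\le y$ implies $x\sqsubseteq y$.** Let $x\le y:Z\to A$. The morphisms $i_Z=\langle1,i\rangle$ and $j_Z=\langle1,j\rangle$ induce a surjection $Z+Z\to Z\times C$. Since $x\le y$, and $j\le i$ is false, Lemma 7(c) gives $k:Z\times C\to A$ with $ki_Z=x$ and $kj_Z=y$. As $i_Z\sqsubseteq j_Z$, we get $x\sqsubseteq y$.

**Step 3: $x\sqsubseteq y$ implies $x\le y$.** Let $x\sqsubseteq y:Z\to A$. Put $x'=\langle1,x\rangle$ and $y'=\langle1,y\rangle$, so that $x'\sqsubseteq y'$. On $Z\times A$ consider the relation $\rho(v,w)$ given by
$$v\le w\ \vee\ \exists z\,(v\le y'z\wedge x'z\le w).$$
It is transitive, because $x'z\le y'z_1$ implies $z\le z_1$, and hence $y'z\le y'z_1$. So it is the kernel of some morphism $l$.

We have $ly'\le lx'$. Step 2 gives $ly'\sqsubseteq lx'\sqsubseteq ly'$, so $lx'=ly'$. Thus $\rho(x'z,y'z)$ holds for all $z$. Its first alternative gives $xz\le yz$. Its second gives $z_1$ with $x'z\le y'z_1$ and $x'z_1\le y'z$. Then $z_1=z$, and again $xz\le yz$. Hence $x\le y$. ∎

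**Proof of Theorem A.** Proposition 4 gives (1)⇒(2), the implication (2)⇒(3) is trivial, and Proposition 3 gives (3)⇒(1). Proposition 5 gives (3)⇒(4), and (4)⇒(5) is trivial.

Assume (5). By Propositions 3, 5 and 6, $\mathrm{Sh}_\le(\mathcal C,J)$ is an ordered pretopos with stable small coproducts. By Proposition 9, $\mathcal K$ is exact. Stability of coproducts depends only on the underlying category, so (6) holds.

Finally, Proposition 8 gives (6)⇒(1). ∎

The topology in A(2) is subcanonical. Indeed, $N(c)=\hat c$ for each map $c$, so the representable presheaf on $X$ is the sheaf $\Gamma X$.

## 7. Ordinary sites

**Proof of Theorem B.** Proposition 5 gives (2)⇒(3), and (3)⇒(4) is trivial.

*(4)⇒(1).* For a pretopos $\mathcal E$, the category $\mathrm{Pos}(\mathcal E)$ is an ordered pretopos, for the following reasons. Its finite products, inserters and finite coproducts are constructed in $\mathcal E$ as for ordinary posets. Its embeddings are the monomorphisms with the induced order. Its surjections are the morphisms that are epic in $\mathcal E$. A congruence $R$ on $A$ is the kernel of $A\to A/(R\cap R^{\mathrm{op}})$, where the quotient is ordered by $R$.

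Every object of $\mathrm{Pos}(\mathcal E)$ receives a surjection from its underlying discrete object. Reversing the order on a factor changes neither surjections nor discrete objects. So, by Proposition 9, $\mathcal K$ is an ordered pretopos in which every object receives a surjection from a discrete object. Proposition 8 gives (T) and (I).

For $X\in\mathcal Q$, choose a surjection $e:Z\to X$ with $Z$ discrete. The maps $ez$, for $z$ an element of $Z$, are collapsing and cover $X$. This proves (E).

*(1)⇒(2).* For $Y\in\mathcal Q$, put
$$\psi=\bigvee\{uv^*:u,v\text{ are comparable maps of }\mathcal Q\text{ into }Y\}.$$
Glue $Y$ along $\bigvee_{n\ge0}\psi^n$, obtaining a cover $c:Y\to\overline Y$. Then $cu=cv$ for all comparable $u,v$.

If $s:Y\to X$ is collapsing, then $\psi\le s^*s$, and hence $c^*c\le s^*s$. By descent, $s$ factors through $c$. So by (E), every object of $\mathcal D$ is covered by maps from objects $\overline Y$.

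We show that $\overline Y$ is discrete. First, for elements $x,y$ of $Y$,
$$x\le\psi^ny\quad\Longrightarrow\quad cx=cy.\tag{7.1}$$
For $n=0$ this was noted above. If $x\le\psi^{n+1}y$, apply Lemma 2(b) to $xy^*\le\bigvee u(v^*\psi^n)$. It gives a cover by elements $s$ with $xs\le ut$ and $vt\le\psi^nys$, where $u,v$ are comparable. By induction, $cxs=cut=cvt=cys$. This proves (7.1).

Next suppose $cx\le cy$, so that $xy^*\le\bigvee\psi^n$. By Lemma 2(b), there is a cover by elements $s$, each satisfying $xs\le\psi^nys$ for some $n$. So $cx=cy$ by (7.1). Finally, by Lemma 2(c), any pair $f\le g$ of maps into $\overline Y$ has the form $cx\le cy$ on a cover. Hence $f=g$.

Let $\mathcal Q'\subseteq\mathcal D$ be the full subquantaloid on the objects $\overline Y$. It is map-discrete, and it is Morita equivalent to $\mathcal Q$ by Lemma 1(f). Condition A(6) is Morita invariant. So Theorem A gives $\mathcal Q'\cong\mathcal R(\mathrm{Map}(\mathcal Q'),J)$, and this site is ordinary. ∎

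**Proof of Corollary C.** Since $\mathrm{Map}(\mathcal Q)$ has discrete hom-posets, Theorem A shows that (1) is equivalent to (T) together with (I).

Assume (T). By map-discreteness, maps $s,t$ satisfy $st^*\le a_i\wedge b_i$ exactly when $s=a_it=b_it$. In that case $st^*b_i^*=ss^*$. Therefore
$$\bigvee_i(a_i\wedge b_i)b_i^*=\bigvee\{ss^*:b_it\le s\le a_it\text{ for some }i,t\}.$$
So (U) is equivalent to (I), which proves (1)⇔(2).

Theorem A gives (1)⇒(3). Conversely, the objects of $\mathcal Q$ are discrete in $\mathcal K$, as one sees by testing on elements. So (β) holds, and Proposition 8 gives (3)⇒(1). ∎

## 8. Examples and sharpness

One-object quantaloids are written as quantales. Weak modularity holds automatically when all maps are invertible.

**Example 1: the new class is larger, even up to Morita equivalence.** Take $\mathbb Z\cup\{\pm\infty\}$ with the usual order and addition, $-\infty$ being absorbing. The maps are the integers, and (T) holds. If $0\le\sup(a_i-b_i)$, then $b_i\le a_i$ for some $i$. So (I) holds, with $s=a_i$ and $t=0$.

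No map is collapsing, so (E) fails. This quantale therefore comes from an ordered site, but is not Morita equivalent to the quantaloid of any ordinary site. It satisfies every axiom of [HS1] except map-discreteness.

**Example 2: one cannot simply delete map-discreteness from [HS1].** The analogous quantale $\mathbb R\cup\{\pm\infty\}$ satisfies the other three axioms. It fails (I), as $a_n=-1/n$ and $b_n=0$ show. So those three axioms are not sufficient for ordered sites.

They are not necessary either. Let $\mathbf 2$ be the two-element frame, and take the quantale of endodistributors of the chain $\{0<1\}$ in $\mathrm{Dist}(\mathbf 2)$. By Lemma 1(f) it is Morita equivalent to $\mathbf 2$, so it satisfies (T), (I) and (E). Let $a,b$ be the constant maps with values $1,0$. Then $ab^*$ is the top element, whereas $(a\wedge b)b^*=bb^*$ lies strictly below the identity. So weak modularity fails. In particular, the class of [HS1] is not closed under Morita equivalence.

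**Example 3: stability of coproducts cannot be omitted from A(6).** Let $\mathcal Q$ be the frame $\mathbf 2\times\mathbf 2$. Its only map is the identity, so it satisfies every axiom of [HS1] except (T).

A $\mathcal Q$-category is a set with two preorders. Hence $\mathcal K$ is equivalent to the full subcategory of $\mathrm{Pos}\times\mathrm{Pos}$ on the pairs that are both empty or both nonempty. Images, pullbacks of surjections and quotients by congruences are computed componentwise. So $\mathcal K$ is exact.

**Example 4: the converse fails for symmetric categories alone.** Let $G$ be the group of order 3. Let $M$ consist of $\varnothing$, the singletons and $G$, with multiplication and inversion of subsets. It is the quotient of the power-set quantale $P(G)$ that closes each subset with at least two elements to $G$.

Its maps are the singletons, and it satisfies every axiom of [HS1] except being locally localic. It fails (I): for a generator $g$ we have $1\le g\vee g^2$, but the pairs $(g,1)$ and $(g^2,1)$ admit no interpolating map.

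Nevertheless, symmetric $M$-categories and left adjoint distributors form a topos. The homs of a symmetric $P(G)$-category are empty or cosets of subgroups, so $M$ and $P(G)$ have the same symmetric categories. They also have the same adjunctions $\Phi\dashv\Psi$, with $\Phi:A\to B$, between such categories:

- Over $P(G)$, the unit gives for each $a$ some $b_0$ and some $h\in\Phi(b_0,a)$ with $h^{-1}\in\Psi(a,b_0)$. Then $\Phi(b,a)=B(b,b_0)h$ and $\Psi(a,b)=h^{-1}B(b_0,b)$. These lie in $M$.
- Over $M$, the unit gives for each $a$ some $b$ with $\Phi(b,a)\Psi(a,b)\neq\varnothing$. This set lies in the group $B(b,b)$ and is stable under it, so it contains $1$. As $G$ is commutative, the unit inequality holds over $P(G)$.

Now $P(G)$ is the quantaloid of cribles of $G$ [HS1], so by Walters' theorem this category is the topos of $G$-sets. The use of all Cauchy complete categories in Theorems A and B is therefore essential.

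**Example 5: (U) cannot be omitted from Corollary C.** Take as objects the nonempty finite sets, one of each size. Let $S(X,Y)$ be the poset of relations whose two projections are surjective. Let $\mathcal Q(X,Y)$ be the frame of down-sets of $S(X,Y)$, with composition induced by that of relations.

If $L\dashv R$ in $\mathcal Q$, choose $l\in L$ and $r\in R$ with $1\le rl$. Then $lr\le1$, and every $l'\in L$ satisfies $l'\le l'rl\le l$. So the maps are the principal down-sets of surjective functions, and $\mathcal Q$ is map-discrete. Each relation in $S$ equals $ab^*$ for its two projections $a,b$, so (T) holds.

For the projections $a,b:2\times2\to2$ we have $1\le ab^*$ and $a\wedge b=0$. Hence (U) and weak modularity both fail.

Examples 1, 3, 4 and 5 together show that the four axioms of [HS1] are independent.
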